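\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}{Question}

\DeclareMathOperator{\mult}{mult}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Oc}{\mathcal O}
\newcommand{\J}{\mathcal J}
\newcommand{\Sc}{\mathcal S}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\saw}[1]{(\!({#1})\!)}

\begin{document}

\title{Plane curves with the same jumping numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two reduced plane curve singularities have the same jumping numbers counted with multiplicity, or equivalently, the same Hodge spectrum. The answer is an explicit list of relations between the numerical data of their contributing divisors, with one family of relations for each prime, and we show that no prime can be omitted. It follows that the spectrum does not determine the multiplicities of the contributing divisors. We also give a strong negative answer to a question of Tucker: arbitrarily many curves can have the same spectrum while branches of different curves never have the same multiplicity.
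\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a germ of a reduced curve on a smooth complex surface $X$. The jumping numbers of $C$ are the values of $\lambda$ at which the multiplier ideal $\J(X,\lambda C)$ drops \cite{ELSV04}. A jumping number smaller than $1$ comes with a multiplicity, the length of the drop. Counted in this way, the jumping numbers carry the same information as the Hodge spectrum of $C$ \cite{LV90,Bud03}. We call two curves \emph{cospectral} if these data agree.

The jumping numbers depend only on the equisingularity class of $C$. Smith and Thompson \cite{ST07} identified the exceptional prime divisors that contribute to them: on the minimal resolution, these are the divisors meeting at least three other components of the total transform. In the opposite direction, J\"arvilehto \cite{Jar11} proved that the jumping numbers of a branch determine its equisingularity class. This fails for reducible curves, as was shown by Tucker \cite{Tuc10}. Earlier examples, in the language of spectral pairs and Seifert forms, are due to Schrauwen, Steenbrink and Stevens \cite{SSS91} and to Du Bois and Michel \cite{DM94}. Kerner \cite{Ker14} constructed more cospectral curves, and discussed the problem of what the spectrum determines. As far as we know, no description of all coincidences between spectra of plane curves was available. We address three questions on this subject.

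The first and main question is when two curves are cospectral. To a contributing divisor of multiplicity $a$, and a neighbouring component of multiplicity $b$, we attach a symbol $[a,b]$, which is odd in $b$ and depends only on $b$ modulo $a$. Theorem \ref{thm:main} states that two curves are cospectral if and only if their monodromies have the same characteristic polynomial and the sums of their symbols agree, over $\Q$, modulo the relations
\[
\sum_{j=0}^{p-1}[pa,b+ja]-[pa,pb]=p[a,b]-[a,pb],\qquad p\text{ prime}.
\]
That there are no other relations is deduced from a theorem of Koblitz and Ogus \cite{KO79}, familiar from the study of Hodge classes on Fermat varieties.

The second question is whether the spectrum determines the multiplicities of the contributing divisors. The classical way to produce cospectral curves is to cut the resolution graph into pieces and reassemble them, and this preserves these multiplicities. We show that the answer is nevertheless negative. In fact, for every prime $p$ there are two curves whose spectra agree for a reason that cannot be expressed without the relations at $p$ (Theorem \ref{thm:primes}).

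The third question was asked by Tucker \cite{Tuc10}: do the jumping numbers determine the equisingularity classes of the branches? A negative answer to the literal question can be extracted from the examples of \cite{DM94}, where the last characteristic exponents of two branches change. We show that much less is determined. The multiplicities of all the branches can change at once, and there is no branch whose presence can always be read from the spectrum (Theorem \ref{thm:branches}). The set of jumping numbers alone does not even determine the multiplicity of the curve (Proposition \ref{prop:set}). According to \cite[Corollary 5.1]{Ker14}, the full spectrum does determine this multiplicity. We neither use nor prove that statement.

Section \ref{sec:basics} contains the definitions. In Section \ref{sec:prelim} we state the questions and compute the multiplicities of jumping numbers. Section \ref{sec:criterion} contains the criterion, and Sections \ref{sec:primes} and \ref{sec:branches} the counterexamples.

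\section{Basic notions}\label{sec:basics}

Throughout, $X=(\C^2,0)$, and a \emph{curve} is a reduced curve germ on $X$ that is singular at the origin. A \emph{branch} is an irreducible curve germ, possibly smooth.

\begin{nota}
Let $\pi:Y\to X$ be an embedded resolution of a curve $C$, obtained by blowing up points over the origin. We write $\pi^*C=\sum_v a_vE_v$, where the $E_v$ are the exceptional curves and the components of the strict transform, and we let $V$ be the set of indices of the exceptional curves. We write $w\sim v$ if $E_w\neq E_v$ meets $E_v$. The number $d_v$ of such $w$ is the \emph{valence} of $E_v$. For $v\in V$ we have $a_v\geq2$, and $\pi^*C\cdot E_v=0$ gives
\begin{equation}\label{eq:neighbours}
\sum_{w\sim v}a_w\equiv0\pmod{a_v}.
\end{equation}
We denote the fractional part of $x$ by $\{x\}$, and put $\saw{x}=\{x\}-\frac12$ if $x\notin\Z$ and $\saw{x}=0$ if $x\in\Z$. This function is odd and has period $1$.
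\end{nota}

\begin{defn}
For $\lambda\in\Q_{>0}$, the \emph{multiplier ideal} is
\[
\J(X,\lambda C)=\pi_*\Oc_Y(K_\pi-\floor{\lambda\pi^*C}),
\]
where $K_\pi$ is the relative canonical divisor. We call $\lambda$ a \emph{jumping number} if this ideal differs from $\J(X,(\lambda-\varepsilon)C)$ for small $\varepsilon>0$. For $0<\lambda<1$, the \emph{multiplicity} of $\lambda$ is
\[
m_C(\lambda)=\dim_\C \J(X,(\lambda-\varepsilon)C)/\J(X,\lambda C).
\]
Two curves $C$ and $C'$ are \emph{cospectral} if $m_C=m_{C'}$.
\end{defn}

The number $1$ is always a jumping number, and $\lambda>0$ is one if and only if $\lambda+1$ is. So cospectral curves have the same jumping numbers. We will need local vanishing \cite[Theorem 9.4.1]{Laz04}, which says that
\[
R^i\pi_*\Oc_Y(K_\pi-\floor{\lambda\pi^*C})=0\qquad\text{for }i>0.
\]

\begin{defn}[\cite{ST07}]
Let $v\in V$ and $\lambda a_v\in\Z$. The divisor $E_v$ \emph{contributes} $\lambda$ if
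\[
\J(X,\lambda C)\subsetneq\pi_*\Oc_Y(K_\pi-\floor{\lambda\pi^*C}+E_v).
\]
It is a \emph{contributing divisor} if it contributes some $\lambda$.
\end{defn}

This depends only on the valuation defined by $E_v$. It is equivalent to the existence of a non-zero section of $K_{E_v}-\floor{\lambda\pi^*C}|_{E_v}$ (see \cite{ST07}, or \cite[Proposition 4.3]{BV18}), that is, to
\begin{equation}\label{eq:contribution}
\sum_{w\sim v}\{\lambda a_w\}\geq2.
\end{equation}
In particular a contributing divisor has valence at least $3$. On the minimal resolution the converse holds \cite[Theorem 3.1]{ST07}.

Next, we introduce the two invariants appearing in our criterion.

\begin{defn}
Let $\Sc$ be the $\Q$-vector space generated by symbols $[a,b]$, for $a\in\Z_{>0}$ and $b\in\Z$, subject to
\[
[a,b+a]=[a,b]=-[a,-b].
\]
For a curve $C$ and $a\in\Z_{>0}$ we put
\[
e_C(a)=\sum_{v\in V,\ a_v=a}(d_v-2),\qquad
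\sigma_C=\sum_{v\in V}\sum_{w\sim v}[a_v,a_w]\in\Sc.
\]
\end{defn}

Neither invariant changes when we blow up a point of the exceptional locus, since $[a,a]=0$, $[a,a+b]=[a,b]$ and $[a+b,a]+[a+b,b]=0$. By \eqref{eq:neighbours}, a divisor of valence $1$ or $2$ adds nothing to $\sigma_C$. Hence, on the minimal resolution, $\sigma_C$ is a sum over the contributing divisors.

\begin{rmk}
By A'Campo's formula \cite{AC75}, the characteristic polynomial of the monodromy of $C$ is $(t-1)\prod_a(t^a-1)^{e_C(a)}$. So knowing $e_C$ amounts to knowing this polynomial.
\end{rmk}

\section{Preliminary results}\label{sec:prelim}

\subsection{The questions}
We can now state the problems of the introduction precisely.

\begin{q}\label{q:when}
Which relations between the numerical data of the resolutions of $C$ and $C'$ are necessary and sufficient for $C$ and $C'$ to be cospectral?
\end{q}

\begin{q}\label{q:divisors}
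Does $m_C$ determine the set of multiplicities $a_v$ of the contributing divisors?
\end{q}

\begin{q}[\cite{Tuc10}]\label{q:branches}
Do the jumping numbers of $C$ determine the equisingularity classes of its branches?
\end{q}

\subsection{Multiplicities of jumping numbers}
The following formula is known in various forms (see \cite{LV90,SSS91,AADG17}). We derive the one we need.

\begin{prop}\label{prop:formula}
For every rational number $0<\lambda<1$,
\begin{equation}\label{eq:formula}
m_C(\lambda)=\sum_{v\in V,\ \lambda a_v\in\Z}\left(\frac{d_v-2}{2}+\sum_{w\sim v}\saw{\lambda a_w}\right).
\end{equation}
\end{prop}

\begin{proof}
Let $G$ be the sum of the $E_v$ with $\lambda a_v\in\Z$. These are all exceptional, because $C$ is reduced. The divisor $L=K_\pi-\floor{\lambda\pi^*C}+G$ equals $K_\pi-\floor{(\lambda-\varepsilon)\pi^*C}$. So local vanishing applies to the first two terms of
\[
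0\to\Oc_Y(L-G)\to\Oc_Y(L)\to\Oc_G(L)\to0,
\]
and we obtain $m_C(\lambda)=\chi(G,\Oc_G(L))$.

For $E_v\subseteq G$, let $g_v=(G-E_v)\cdot E_v$. By adjunction and $\pi^*C\cdot E_v=0$,
\[
L\cdot E_v=-2+g_v+\sum_{w\sim v}\{\lambda a_w\}.
\]
The curve $G$ is a union of projective lines with $\frac12\sum g_v$ nodes. Therefore
\[
\chi(G,\Oc_G(L))=\sum_{E_v\subseteq G}\left(-1+\frac{g_v}2+\sum_{w\sim v}\{\lambda a_w\}\right).
\]
Exactly $d_v-g_v$ of the numbers $\lambda a_w$ with $w\sim v$ are not integers, so
\[
\sum_{w\sim v}\{\lambda a_w\}=\sum_{w\sim v}\saw{\lambda a_w}+\frac{d_v-g_v}2.
\]
Substituting this gives \eqref{eq:formula}.
\end{proof}

\subsection{A construction of curves}\label{subsec:construction}
All our examples are obtained by splitting the multiple components of a non-reduced divisor. Let
\[
D=B_0+n_1B_1+\dots+n_sB_s,
\]
where $B_1,\dots,B_s$ are distinct branches, $s\geq1$, all $n_i\geq2$, and $B_0$ is a reduced divisor, possibly zero, containing none of the other $B_i$. Fix an embedded resolution $\rho:Y_0\to X$ of $D$ involving at least one blow-up. For $i\geq1$, the strict transform $\tilde B_i$ meets one exceptional curve $F_i$, at a point $P_i$. Let $c_i$ be the multiplicity of $F_i$ in $\rho^*D$, and choose coordinates $(x,y)$ at $P_i$ with $F_i=\{x=0\}$ and $\tilde B_i=\{y=0\}$.

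Given positive integers $k_1,\dots,k_s$, replace each $n_i\tilde B_i$ by the germ $\{y^{n_i}=x^{k_i}\}$ at $P_i$. We denote by $C(k_1,\dots,k_s)$ the union of $B_0$ and the images of these germs in $X$. The replacement preserves the intersection numbers with all exceptional curves of $\rho$. As their intersection matrix is non-degenerate, it also preserves their multiplicities in the total transform. So the total transform of $C(k_1,\dots,k_s)$ is given at $P_i$ by $x^{c_i}(y^{n_i}-x^{k_i})$.

\begin{rmk}\label{rmk:branches}
The germ at $P_i$ has $d=\gcd(n_i,k_i)$ branches, each with intersection number $n_i/d$ with $F_i$. The maximal ideal of $X$ pulls back to $(x^{\mult B_i})$ at $P_i$. Hence the images of these branches have multiplicity $(n_i/d)\mult B_i$. If $d=n_i$, the branches are smooth and transversal to $F_i$ at $P_i$, and their images are equisingular to $B_i$.
\end{rmk}

Let $H(x)$ be $0$, $\frac12$ or $1$ according as $x<0$, $x=0$ or $x>0$. For integers $n\geq2$, $M\geq1$ and $k$, we define
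\[
\tau_{n,M,k}(\lambda)=\sum_{\substack{1\leq j\leq n-1\\ M\lambda-jk/n\in\Z}}H\left(\lambda-\frac jn\right),\qquad0<\lambda<1.
\]
It depends on $k$ only modulo $n$. The next lemma is close to the formula for spectra of series of singularities conjectured by Steenbrink and proved by Saito \cite{Sai91}. We give a direct proof.

\begin{lem}\label{lem:tails}
Let $C=C(k_1,\dots,k_s)$ and $M_i=c_i+k_i$. Then
\[
m_C=m_0+\sum_{i=1}^s\tau_{n_i,M_i,k_i},\qquad
\sigma_C=\sigma_0+\sum_{i=1}^s\sigma_{n_i,M_i,k_i}.
\]
Here $m_0$ and $\sigma_0$ are given by the right-hand side of \eqref{eq:formula} and by the definition of $\sigma_C$, both applied to $\rho^*D$, so they do not depend on the $k_i$. Moreover
\[
\sigma_{n,M,k}=[n'M,uM-d]-[n'M,uM]+d\,[n'M,1],
\]
where $d=\gcd(n,k)$, $n'=n/d$, and $u$ is an inverse of $k'=k/d$ modulo $n'$.
\end{lem}

\begin{proof}
We work at one point $P_i$ and drop the index. Choose a regular subdivision of the positive quadrant containing the ray through $(n',k')$, such that this ray is adjacent to neither axis. It defines a sequence of point blow-ups resolving $x^c(y^n-x^k)$. The divisor of a primitive vector $(\xi,\eta)$ has multiplicity $\xi c+\min(\eta n,\xi k)$.

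The curve $F$ corresponds to $(1,0)$. Its new neighbour corresponds to a vector $(\xi,1)$, and has multiplicity $\xi c+n\equiv n\pmod c$. So the exceptional curves of $\rho$ give exactly the terms $m_0$ and $\sigma_0$.

All new exceptional curves have valence $2$, and hence give no term, with two exceptions. The first one corresponds to the vector $(1,\eta)$ adjacent to $(0,1)$. It has multiplicity $M$, and it has valence $1$ because $\{y=0\}$ is not part of the total transform. The second one corresponds to $(n',k')$. It has multiplicity $n'M$ and valence $d+2$, as it meets $d$ branches of the strict transform. Its two exceptional neighbours correspond to vectors $(u,v)$ and $(u',v')$ with
\[
uk'-vn'=1,\qquad u'k'-v'n'=-1.
\]
They have multiplicities $uc+vn=uM-d$ and $u'M$, and $u'\equiv-u\pmod{n'}$. This proves the formula for $\sigma_C$.

It remains to add the terms of these two curves in \eqref{eq:formula}. If $n'M\lambda\notin\Z$, there are none, and $\tau_{n,M,k}(\lambda)=0$ as well. Otherwise, define $j_0\in\{1,\dots,n'\}$ and $z=j_0/n'$ by $z\equiv uM\lambda\pmod\Z$. Then $M\lambda\in\Z$ if and only if $z=1$. The curve of valence $1$ gives $-\frac12$ in that case, and nothing otherwise. In both cases its term and $-\saw{z}$ add up to $\frac12-z$. So the total is
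\[
\frac d2+d\left(\lambda-\frac12\right)+\saw{z-d\lambda}+\frac12-z
=(d\lambda-z)+\frac12-\saw{d\lambda-z}.
\]
For $t>-1$ we have $t+\frac12-\saw{t}=\sum_{l\geq0}H(t-l)$. Therefore the total equals
\[
\sum_{l\geq0}H\left(\lambda-\frac{j_0+ln'}{n}\right).
\]
The terms with $j_0+ln'\geq n$ vanish, and $M\lambda-jk/n\in\Z$ is equivalent to $j\equiv j_0\pmod{n'}$. So this sum is $\tau_{n,M,k}(\lambda)$.
\end{proof}

\section{The answer to Question \ref{q:when}}\label{sec:criterion}

For a prime $p$, a positive integer $a$ and an integer $b$, put
\[
R_p(a,b)=\sum_{j=0}^{p-1}[pa,b+ja]-[pa,pb]-p[a,b]+[a,pb]\in\Sc.
\]

\begin{thm}\label{thm:main}
For two curves $C$ and $C'$, the following are equivalent:
\begin{enumerate}
\item $C$ and $C'$ are cospectral,
\item $C$ and $C'$ have the same Hodge spectrum,
\item $e_C=e_{C'}$, and $\sigma_C-\sigma_{C'}$ is a $\Q$-linear combination of the $R_p(a,b)$.
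\end{enumerate}
Moreover, in this case one only needs the finitely many $R_p(a,b)$ for which $pa$ divides the multiplicity of a contributing divisor of $C$ or $C'$.
\end{thm}

The arithmetic input is the following result. It expresses that $\saw{\cdot}$ is, over $\Q$, the universal odd distribution.

\begin{thm}[\cite{KO79}, see also \cite{Kub79}]\label{thm:KO}
Let $N\geq1$, and let $\gamma:\Z/N\Z\to\Q$ be a function such that
\[
\sum_{b\in\Z/N\Z}\gamma(b)\,\saw{ub/N}=0\qquad\text{for all }u\in(\Z/N\Z)^\times.
\]
Then $\gamma$ is a $\Q$-linear combination of the functions
\[
\delta_b+\delta_{-b}\qquad\text{and}\qquad\sum_{j=0}^{p-1}\delta_{b+jN/p}-\delta_{pb},
\]
where $b\in\Z/N\Z$, $p$ is a prime dividing $N$, and $\delta_b$ is the indicator function of $b$.
\end{thm}

We define a linear map $\Phi$ from $\Sc$ to the space of odd functions on $\Q/\Z$ by
\[
\Phi([a,b])(\lambda)=\begin{cases}\saw{b\lambda}&\text{if }a\lambda\in\Z,\\0&\text{otherwise.}\end{cases}
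\]
This respects the defining relations of $\Sc$. For a finite set $A\subset\Z_{>0}$, let $\Sc_A$ be the span of the $[a,b]$ with $a\in A$.

\begin{prop}\label{prop:kernel}
Suppose that $A$ contains all divisors of its elements. Then the kernel of $\Phi$ on $\Sc_A$ is spanned by the $R_p(a,b)$ with $pa\in A$.
\end{prop}

\begin{proof}
We first check that $\Phi(R_p(a,b))(\lambda)=0$. If $pa\lambda\notin\Z$, all terms vanish. If $a\lambda\in\Z$, the value is
\[
p\saw{b\lambda}-\saw{pb\lambda}-p\saw{b\lambda}+\saw{pb\lambda}=0.
\]
In the remaining case $a\lambda$ has order $p$ in $\Q/\Z$, and the value is
\[
\sum_{j=0}^{p-1}\saw{b\lambda+j/p}-\saw{pb\lambda},
\]
which is zero by the classical multiplication formula for $\saw{\cdot}$.

For the converse we use induction on the size of $A$, the empty set being trivial. Let $N=\max A$ and $A'=A\setminus\{N\}$. Then $A'$ again contains all divisors of its elements. Take $\xi\in\Sc_A$ with $\Phi(\xi)=0$, and write
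\[
\xi=\sum_{b\in\Z/N\Z}\gamma(b)[N,b]+\xi',\qquad\xi'\in\Sc_{A'}.
\]
If $u$ is prime to $N$, then $au/N\notin\Z$ for all $a\in A'$, so $\Phi(\xi')(u/N)=0$. Hence $\gamma$ satisfies the hypothesis of Theorem \ref{thm:KO}. The linear map $\delta_b\mapsto[N,b]$ sends the functions of the first kind in that theorem to zero, and those of the second kind to $R_p(N/p,b)$ modulo $\Sc_{A'}$. So after subtracting a combination of the $R_p(N/p,b)$, the element $\xi$ lies in $\Sc_{A'}$. It is still in the kernel of $\Phi$, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:formula}, for $0<\lambda<1$ we have
\begin{align}
m_C(\lambda)+m_C(1-\lambda)&=\sum_{a:\ a\lambda\in\Z}e_C(a),\label{eq:even}\\
m_C(\lambda)-m_C(1-\lambda)&=2\,\Phi(\sigma_C)(\lambda).\label{eq:odd}
\end{align}
Taking $\lambda=1/n$ in \eqref{eq:even}, we see that $m_C$ determines $\sum_{n\mid a}e_C(a)$ for every $n\geq2$. Since $e_C$ has finite support and $e_C(1)=0$, it determines $e_C$ by descending induction. So $m_C=m_{C'}$ if and only if $e_C=e_{C'}$ and $\Phi(\sigma_C-\sigma_{C'})=0$. Now apply Proposition \ref{prop:kernel} to the set $A$ of all positive integers dividing the multiplicity of a contributing divisor of $C$ or $C'$. This proves the equivalence of (1) and (3), as well as the last assertion.

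Normalize the spectrum so that it lies in $(0,2)$. It is symmetric about $1$, the multiplicity of $\lambda\in(0,1)$ is $m_C(\lambda)$ \cite{LV90,Bud03}, and the multiplicity of $1$ is $r-1$, where $r$ is the number of branches (see \cite{SSS91}). Since the dual graph of the resolution is a tree, $r-2=\sum_ae_C(a)$. So $m_C$ determines $r$, and (1) is equivalent to (2).
\end{proof}

\section{A counterexample to Question \ref{q:divisors}}\label{sec:primes}

Theorem \ref{thm:main} leaves open whether the relations $R_p$ occur for actual curves. We now show that each prime is needed.

\begin{thm}\label{thm:primes}
For every prime $p$, there exist cospectral curves $C$ and $C'$ such that
\begin{enumerate}
\item $\sigma_C-\sigma_{C'}$ is not in the span of the $R_q(a,b)$ with $q\neq p$, and
\item $C$ has a contributing divisor whose multiplicity is not that of any contributing divisor of $C'$.
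\end{enumerate}
\end{thm}

\begin{proof}
We use the construction of Subsection \ref{subsec:construction}, with all $n_i$ equal to $p$ and
\[
B_0=\{y=0\},\qquad B_i=\{y=x^i\}\quad(1\leq i\leq p),\qquad B_{p+1}=\{y=-x^p\}.
\]
Modulo $p$, the number $c_i$ is the multiplicity of $F_i$ in $\rho^*B_0$, which equals the intersection number $B_0\cdot B_i$. So $c_i\equiv i$ for $i\leq p$, and $c_{p+1}\equiv0$.

Let $M$ and $M'$ be integers larger than all multiplicities in $\rho^*D$, and in particular larger than $p$. Put
\[
C_{M,M'}=C(M-c_1,\dots,M-c_p,\ pM'-c_{p+1}).
\]
The first $p$ arguments represent all classes modulo $p$, and the last one is divisible by $p$. Fix $1\leq j\leq p-1$. The condition $M\lambda-jk/p\in\Z$ holds for exactly one class $k$ modulo $p$ if $pM\lambda\in\Z$, and for none otherwise. Hence
\[
\sum_{k\bmod p}\tau_{p,M,k}=\tau_{p,pM,0},
\]
and Lemma \ref{lem:tails} yields
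\[
m_{C_{M,M'}}=m_0+\tau_{p,pM,0}+\tau_{p,pM',0}.
\]
This is symmetric in $M$ and $M'$, so $C=C_{M,M'}$ and $C'=C_{M',M}$ are cospectral. From now on, we assume that $M>M'$ and $p\nmid MM'$.

We prove (1). By Lemma \ref{lem:tails}, we have $\sigma_{p,N,0}=p[N,1]-[N,p]$ for every $N$, and
\[
\sum_{k=1}^{p-1}\sigma_{p,M,k}=\sum_{u=1}^{p-1}\bigl([pM,uM-1]-[pM,uM]+[pM,1]\bigr).
\]
The middle terms sum to zero, because replacing $u$ by $p-u$ changes their sign. Also $[pM,uM-1]=-[pM,1+(p-u)M]$. Consequently
\[
\sum_{k\bmod p}\sigma_{p,M,k}=\sigma_{p,pM,0}-R_p(M,1),
\]
and therefore
\[
\sigma_C-\sigma_{C'}=R_p(M',1)-R_p(M,1).
\]
Let $\Pi:\Sc\to\Sc$ be the linear map that fixes $[a,b]$ if $p\nmid a$ and sends it to zero otherwise. For $q\neq p$, the element $\Pi(R_q(a,b))$ is either $R_q(a,b)$ or zero. So $\Phi\circ\Pi$ vanishes on the span of these relations. On the other hand,
\[
\Pi(\sigma_C-\sigma_{C'})=p[M,1]-[M,p]-p[M',1]+[M',p].
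\]
Its image under $\Phi$ takes at $1/M$ the value
\[
p\left(\frac1M-\frac12\right)-\left(\frac pM-\frac12\right)=\frac{1-p}2\neq0.
\]

We prove (2), using the resolutions from the proof of Lemma \ref{lem:tails}. There is one index $i\leq p$ with $p\mid M-c_i$. Over $P_i$, the resolution of $C$ has a divisor of multiplicity $M$ that meets $p$ branches of the strict transform, and whose two other neighbours have multiplicities congruent to $-p$ and $0$ modulo $M$. For $\lambda=1-1/M$, the sum in \eqref{eq:contribution} is
\[
p\left(1-\frac1M\right)+\frac pM=p\geq2,
\]
so this divisor contributes. In the resolution of $C'$, a divisor of valence at least $3$ either comes from $Y_0$ or has multiplicity $M'$, $pM'$ or $pM$. None of these divisors has multiplicity $M$.
\end{proof}

\begin{example}
For $p=2$ we can take for $\rho$ a sequence of two blow-ups, with $c_1=7$ and $c_2=c_3=12$. The curves $C_{13,14}$ and $C_{14,13}$ are given by
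\begin{gather*}
y\,\bigl((y-x)^2-x^{8}\bigr)\bigl((y-x^2)^2-x^{5}\bigr)\bigl((y+x^2)^2-x^{20}\bigr)=0,\\
y\,\bigl((y-x)^2-x^{9}\bigr)\bigl((y-x^2)^2-x^{6}\bigr)\bigl((y+x^2)^2-x^{18}\bigr)=0.
\end{gather*}
They are cospectral by the first part of the proof. Their contributing divisors have multiplicities $12,13,26,28$ and $12,14,26,28$, respectively.
\end{example}

\section{A counterexample to Question \ref{q:branches}}\label{sec:branches}

In this section we exchange ends of the resolution graph, an idea that goes back to \cite{SSS91} and \cite{DM94}. We apply it to ends lying over branches of different multiplicities.

\begin{thm}\label{thm:branches}\leavevmode
\begin{enumerate}
\item For every $h\geq2$, there exist $h$ cospectral curves such that two branches belonging to different curves never have the same multiplicity.
\item For every branch $B$, there exist cospectral curves $C$ and $C'$ such that $C$ has a branch equisingular to $B$, while $C'$ has no branch of multiplicity $\mult B$.
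\end{enumerate}
\end{thm}

\begin{proof}
Let $n=2^{h-1}$ and $D=n(B_1+\dots+B_h)$, for distinct branches $B_i$ to be specified. Then all $c_i$ are divisible by $n$. Choose integers $N_0,\dots,N_{h-1}$, larger than all $c_i$, with $\gcd(N_j,n)=2^j$. For $0\leq l<h$, let $j(i,l)\in\{0,\dots,h-1\}$ be the remainder of $i+l$ modulo $h$, and put
\[
C_l=C(N_{j(1,l)}-c_1,\dots,N_{j(h,l)}-c_h).
\]
Since $N_j-c_i\equiv N_j\pmod n$, Lemma \ref{lem:tails} gives
\[
m_{C_l}=m_0+\sum_{j=0}^{h-1}\tau_{n,N_j,N_j},
\]
which does not depend on $l$. By Remark \ref{rmk:branches}, the branches of $C_l$ coming from $P_i$ have multiplicity $2^{h-1-j(i,l)}\mult B_i$.

For (1), take $B_i$ of multiplicity $2i-1$. The odd part of the multiplicity of a branch then determines $i$, and its power of $2$ determines $j(i,l)$. So the multiplicity determines $l$.

For (2), let $q=\mult B$, and take $h=2$, $B_1=B$ and $B_2$ of multiplicity $3q$. By Remark \ref{rmk:branches}, the curve $C_0$ has two branches equisingular to $B$, while the branches of $C_1$ have multiplicities $2q$, $3q$ and $3q$.
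\end{proof}

\begin{example}
Take $h=2$, $B_1=\{y=0\}$ and $B_2=\{x^3=y^4\}$. On the minimal resolution of $D$ we have $c_1=8$ and $c_2=30$. With $N_0=31$ and $N_1=32$, and suitable coordinates at $P_2$, we obtain the cospectral curves
\begin{gather*}
(y^2-x^{26})\bigl((x^3-y^4)^2-xy^7\bigr)=0,\\
(y^2-x^{25})\bigl((x^3-y^4)^2-x^2y^6\bigr)=0.
\end{gather*}
Their branches have multiplicities $1,1,6$ and $2,3,3$, respectively.
\end{example}

Question \ref{q:branches} concerns the jumping numbers as a set. If we forget their multiplicities, even less is determined.

\begin{prop}\label{prop:set}
For every $h\geq2$, there exist $h$ curves with the same set of jumping numbers, with pairwise different multiplicities, and with pairwise different numbers of branches.
\end{prop}

\begin{proof}
Let $N$ be a positive even integer divisible by $2t-1$ for $t=2,\dots,h+1$. For each such $t$, put $l=N/(2t-1)\geq2$, and consider the curve
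\[
C_t=\left\{\bigl(y^{(t-1)l}-x^{2(t-1)l}\bigr)\bigl(x^l-y^{tl}\bigr)=0\right\}.
\]
It consists of $tl=tN/(2t-1)$ smooth branches, and these numbers are distinct for distinct $t$.

The curve $C_t$ arises from $D=n_1\{y=0\}+n_2\{x=0\}$, with $n_1=(t-1)l$ and $n_2=l$, where $\rho$ is the blow-up of the origin and $k_1=k_2=(t-1)l$. We have $c_1=c_2=n_1+n_2$, so $m_0=0$ and $M_1=M_2=N$. As $n_i$ divides $k_i$, Lemma \ref{lem:tails} gives
\[
m_{C_t}=\tau_{n_1,N,0}+\tau_{n_2,N,0}.
\]
Since $n_1\geq n_2\geq2$, we have $m_{C_t}(\lambda)>0$ if and only if $N\lambda\in\Z$ and $\lambda\geq1/n_1$. Finally $N/n_1=2+1/(t-1)$ lies in $(2,3]$. So the jumping numbers of $C_t$ in $(0,1]$ are $\frac3N,\frac4N,\dots,\frac NN$, for every $t$.
\end{proof}

\end{document}
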